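\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Euler products and cuspidal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brunault's formula for the order of the rational cuspidal class group of $X_1(N)$, for all $N \geqslant 5$. The Bernoulli determinant behind the formula is evaluated by an Euler product of operators and a count of fixed points. The required description of the modular units, due to Streng, is proved directly, so that only classical facts are quoted.
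\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Let $Y_1(N)$ be the curve over $\Q$ classifying elliptic curves with a point of order $N$, and let $X_1(N)$ be its compactification. Write $\DD$ for the group of Galois invariant divisors supported on the cusps, $\DD^0$ for its degree zero part, and $\PP \subset \DD^0$ for the divisors which are principal on $X_1(N)(\C)$. The \emph{rational cuspidal class group} is the image of $\DD^0$ in the Jacobian $J_1(N)$, that is,
\begin{equation*}
\CC_1^\Q(N) = \DD^0/\PP.
\end{equation*}

Its order was found by Brunault \cite{Bru26}, whose normalisations we keep. Let $P_N^+$ and $P_N^-$ be the sets of even and of odd primitive Dirichlet characters $\chi$ whose conductor $N_\chi$ divides $N$; the character of conductor $1$ is included in $P_N^+$. With $B_k(x)$ the Bernoulli polynomial of degree $k \geqslant 2$, put $B_{k,\chi} = \sum_{a=1}^{N_\chi} \chi(a) B_k(a/N_\chi)$ and
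\begin{equation*}
b_k(\chi) = B_{k,\chi}^{\sigma_0(N/N_\chi)} \Bigl(\frac{N}{N_\chi}\Bigr)^{\frac12 \sigma_0(N/N_\chi)} \prod_{\substack{p \mid N \\ p \nmid N_\chi}} (1-\overline{\chi}(p) p^{-k})^{v_p(N) \sigma_0(N^{(p)}/N_\chi)}.
\end{equation*}
Here $\sigma_0$ counts positive divisors, $p$ always denotes a prime, and $N^{(p)} = N/p^{v_p(N)}$. Euler's function is written $\varphi$.

\begin{theorem}[{\cite[Theorem 1.1]{Bru26}}] \label{main thm}
If $N \geqslant 5$, then
\begin{equation*}
|\CC_1^\Q(N)| = \frac{9 \gcd(2,N)^2}{2^{N-5} N} \prod_{\substack{d \mid N \\ d \geqslant 3}} d^{\varphi(d)/2} \cdot \prod_{p \mid N} \frac{p^2}{p^2-1} \cdot \prod_{\chi \in P_N^+} b_2(\chi).
\end{equation*}
\end{theorem}

The purpose of this paper is to give a simpler proof. There are two things to do. The first is to evaluate, for $k=2$, the determinant
\begin{equation*}
D_{k,N} = \det \bigl( B_k(\{ij/N\}) \bigr)_{i,j},
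\end{equation*}
where $\{x\}$ is the fractional part, and the indices satisfy $0 \leqslant i,j \leqslant N/2$ for even $k$ and $0 < i,j < N/2$ for odd $k$. Up to a scalar and a finite Fourier transform, the corresponding operator is
\begin{equation*}
\sum_{n \geqslant 1} n^{-k} M_n = \prod_p (1-p^{-k} M_p)^{-1}, \qquad (M_n f)(x) = f(nx),
\end{equation*}
and the eigenvalues of $M_p$ are found by counting the solutions of $nx=x$ in $\Z/N\Z$. The argument does not depend on $k$, so we give it in general (Theorem~\ref{thm DkN}).

The second is to determine $\PP$. Since $D_{2,N} \neq 0$, each element of $\PP$ is a rational combination of divisors of Siegel functions. Gauss's lemma shows that the coefficients are integers, and the transformation law of the Siegel functions tells us which integers occur (Proposition~\ref{pro units}).

We quote the Fourier series of $B_k$ and standard facts on Gauss sums, the Tate curve and Siegel functions. Each is stated where it is needed.

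\subsection{Comparison with known results}

Class number formulas for the group supported on the cusps above the cusp $0$ of $X_0(N)$ go back to Klimek, Kubert--Lang and Yu, and Takagi treated $\CC_1^\Q(2p)$; references are given in \cite[Section~1.2]{Bru26}. According to the recent preprint \cite[Theorem 1.2]{NNWZZ26}, the group $\CC_1^\Q(N)$ is the whole torsion subgroup of $J_1(N)(\Q)$.

Brunault evaluates $D_{k,N}$ by computing a matrix on each character eigenspace, writing it as a Kronecker product over $p \mid N$, and treating two kinds of local factors, one of them by induction. A simpler evaluation is due to Liu \cite[Theorem~3.2]{Liu26}. Extending an idea of Carlitz and Olson, Liu applies a finite Fourier transform, sorts rows and columns by their gcd with $N$ to reach a block triangular form, factors the blocks as group determinants, and expresses their entries by Hurwitz zeta values. We take the use of the Fourier transform from this work, and \eqref{eq det L} below is the absolute value of Liu's formula. The steps following the transform are replaced by Lemma~\ref{lem Euler}, which is modelled on the usual factorisation of the zeta function of a cyclotomic field. No entry of a transformed matrix has to be computed. Liu also obtains the sign of $D_{k,N}$ and the case $k=1$, which are not needed here.

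For the group $\PP$, Brunault quotes a theorem of Streng \cite[Theorem 1.2]{Str23}. Proposition~\ref{pro units} is that theorem stated for divisors, and we prove it by a shortened form of Streng's power series argument. The idea of combining bounded denominators with Gauss's lemma is due to Kubert and Lang \cite[Chapter 4]{KL81}; see also Eholzer and Skoruppa \cite[Section 3]{ES}. Multiplier computations like that of Lemma~\ref{lem Siegel} are found in \cite[Chapter 3]{KL81} and \cite{Yan04}. The saving comes from the way these ideas are arranged. As we work with divisors, we never have to show that a product of Siegel functions is defined over $\Q$, and the comparison with division polynomials in \cite[Section 3]{Str23} is not needed. As the determinant comes first, neither the Manin--Drinfeld theorem nor a separate proof that the Siegel functions are independent is needed.

The positivity argument in Theorem~\ref{thm DkN} and the final index computation follow \cite{Bru26}. In the latter, the degree of the auxiliary divisor is simply the sum of the widths of the cusps. This removes the determination of their residue fields and the evaluation of a Dirichlet convolution.

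\subsection{Organisation of the paper}

Section~\ref{sec transform} factors the Bernoulli transform, and Section~\ref{sec det} deduces the value of $D_{k,N}$. The groups $\DD$ and $\PP$ are described in Section~\ref{sec units}. Theorem~\ref{main thm} is proved in Section~\ref{sec class}.

\section{The Bernoulli transform as an Euler product} \label{sec transform}

Fix $k \geqslant 2$ and $N \geqslant 1$. Let $V$ be the space of functions $f \colon \Z/N\Z \to \C$ with $f(-x) = (-1)^k f(x)$. On $V$ we have the operators $(M_n f)(x) = f(nx)$ for $n \in \Z$, the Fourier transform, and the Bernoulli transform of \cite{Bru26}:
\begin{equation*}
(\FF f)(x) = \sum_{y \in \Z/N\Z} e^{2\pi i xy/N} f(y), \qquad (\BB f)(x) = \sum_{y \in \Z/N\Z} B_k(\{xy/N\}) f(y).
\end{equation*}
Substituting the absolutely convergent Fourier series
\begin{equation} \label{eq Fourier}
B_k(\{x\}) = \frac{\kappa}{2} \sum_{n \neq 0} \frac{e^{2\pi i nx}}{n^k}, \qquad \kappa = -\frac{2 \cdot k!}{(2\pi i)^k},
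\end{equation}
and pairing $n$ with $-n$, we find
\begin{equation} \label{eq factor}
\BB = \kappa \Bigl( \sum_{n \geqslant 1} n^{-k} M_n \Bigr) \FF.
\end{equation}

Let $\XX$ be the disjoint union, over the divisors $d$ of $N$, of the sets of Dirichlet characters $\psi$ modulo $d$ with $\psi(-1) = (-1)^k$. These need not be primitive. We set $\psi(n)=0$ if $\gcd(n,d)>1$, and $L(\psi,k) = \sum_{n \geqslant 1} \psi(n) n^{-k}$.

\begin{lemma} \label{lem Euler}
The space $V$ has dimension $|\XX|$, and
\begin{equation*}
\det \Bigl( \sum_{n \geqslant 1} n^{-k} M_n \Bigr) = \prod_{\psi \in \XX} L(\psi,k) \neq 0.
\end{equation*}
\end{lemma}

\begin{proof}
On the space of all functions on $\Z/N\Z$, the trace of $M_n$ is the number of $x$ with $nx=x$. Counting these by their order $d$ gives
\begin{equation*}
\sum_{d \mid \gcd(n-1,N)} \varphi(d) = \sum_{d \mid N} \; \sum_{\psi \bmod d} \psi(n).
\end{equation*}
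Composing with the projector $\frac12(1+(-1)^k M_{-1})$ onto $V$, we get
\begin{equation*}
\tr(M_n \mid V) = \sum_{\psi \in \XX} \psi(n).
\end{equation*}
For $n=1$ this is the dimension. For $n=p,p^2,\ldots$ it shows, by Newton's identities, that the eigenvalues of $M_p$ on $V$ are the numbers $\psi(p)$ with $\psi \in \XX$. Now $M_{mn} = M_m M_n$, and each $M_n$ has norm at most $1$ for the supremum norm. The series therefore equals $\prod_p (1-p^{-k} M_p)^{-1}$, and its determinant is the absolutely convergent product $\prod_p \prod_{\psi \in \XX} (1-\psi(p) p^{-k})^{-1}$.
\end{proof}

\section{Computation of $D_{k,N}$} \label{sec det}

The Gauss sum $G(\chi)$ of a primitive character $\chi$ satisfies
\begin{equation} \label{eq Gauss}
\sum_{a=1}^{N_\chi} \chi(a) e^{2\pi i an/N_\chi} = \overline{\chi}(n) G(\chi) \quad (n \in \Z), \qquad |G(\chi)| = \sqrt{N_\chi},
\end{equation}
and $G(\chi)>0$ when $\chi$ is real and even \cite[Chapter 9]{MV07}. This is all that is needed to pass from Lemma~\ref{lem Euler} to Brunault's expression for the determinant.

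\begin{theorem} \label{thm DkN}
For $k \geqslant 2$, the determinant $D_{k,N}$ is non-zero and
\begin{equation*}
D_{k,N} = \pm 2^{-\lfloor (N-1)/2 \rfloor} \prod_{\chi \in P_N^{(-1)^k}} b_k(\chi).
\end{equation*}
For $k=2$, the product over $\chi$ is positive.
\end{theorem}

\begin{proof}
Take as coordinates on $V$ the values $f(j)$, with $j$ in the range defining $D_{k,N}$. Since $y$ and $-y$ contribute equally to $\BB f$, the matrix of $\BB$ is $(B_k(\{ij/N\}))$ with the columns $0<j<N/2$ doubled. Also $\FF^2 = (-1)^k N$ on $V$, so that $|\det \FF| = N^{|\XX|/2}$. By \eqref{eq factor} and Lemma~\ref{lem Euler},
\begin{equation} \label{eq det L}
2^{\lfloor (N-1)/2 \rfloor} |D_{k,N}| = |\det \BB| = \prod_{\psi \in \XX} \bigl| \kappa \sqrt{N} L(\psi,k) \bigr| \neq 0.
\end{equation}

The elements of $\XX$ correspond to the pairs $(\chi,d)$ with $\chi \in P_N^{(-1)^k}$ and $N_\chi \mid d \mid N$, by letting $\psi$ be the character modulo $d$ induced by $\overline{\chi}$. From \eqref{eq Fourier} and \eqref{eq Gauss} we have $B_{k,\chi} = \kappa G(\chi) L(\overline{\chi},k)$, whence
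\begin{equation*}
\bigl| \kappa \sqrt{N} L(\psi,k) \bigr| = |B_{k,\chi}| \Bigl(\frac{N}{N_\chi}\Bigr)^{1/2} \prod_{\substack{p \mid d \\ p \nmid N_\chi}} |1-\overline{\chi}(p) p^{-k}|.
\end{equation*}
For fixed $\chi$ there are $\sigma_0(N/N_\chi)$ values of $d$, and a prime $p \nmid N_\chi$ divides exactly $v_p(N) \sigma_0(N^{(p)}/N_\chi)$ of them. The product over $d$ is thus $|b_k(\chi)|$.

Finally $b_k(\overline{\chi}) = \overline{b_k(\chi)}$, so $\prod_\chi b_k(\chi)$ is real and only the real characters affect its sign. If $k=2$ and $\chi$ is real, then $B_{2,\chi} = \pi^{-2} G(\chi) L(\chi,2) > 0$, and hence $b_2(\chi)>0$.
\end{proof}

\section{Cusps and modular units on $X_1(N)$} \label{sec units}

From now on $N \geqslant 5$. Put $r = \lfloor N/2 \rfloor$, $N' = \gcd(2,N) N$ and $\zeta = e^{2\pi i/N}$. For $\tau$ in the upper half-plane $\h$, write $q^\alpha = e^{2\pi i \alpha \tau}$ and $t = q^{1/N}$.

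We identify $\Gamma_1(N) \backslash \h$ with $Y_1(N)(\C)$ through $\tau \mapsto (\C/(\Z\tau+\Z), 1/N)$. If $\gamma \in \SL_2(\Z)$ has bottom row $(c,d)$, then $\gamma\tau$ corresponds to the pair $(\C^\times/q^\Z, t^c \zeta^d)$. By the theory of the Tate curve \cite[Section 1.2 and Appendix 1]{Kat73}, this pair is a point of $Y_1(N)$ over the ring $\Z((t)) \otimes_\Z \Q(\zeta)$, and the automorphism $\zeta \mapsto \zeta^s$ carries it to the pair attached to $(c,sd)$. Its specialisation at $t=0$ in $X_1(N)$ is the cusp $\gamma\infty$, which we denote by $[c,d]$. We use two consequences, the second being the case $(c,d)=(1,0)$.
\begin{itemize}
\item[(T1)] The cusps are defined over $\Q(\zeta)$, and $\zeta \mapsto \zeta^s$ sends $[c,d]$ to $[c,sd]$.
\item[(T2)] If $u$ is a regular function on $Y_1(N)$ defined over $\Q$, then $u(-1/\tau)$ lies in $\Z((t)) \otimes_\Z \Q$. In other words, its coefficients are rational with bounded denominators.
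\end{itemize}

For $0 \leqslant c \leqslant r$, let $C_c$ be the sum of the distinct cusps of the form $[c,d]$, and let $w_c$ be the order of $c$ in $\Z/N\Z$.

\begin{lemma} \label{lem cusps}
The divisors $C_0, \ldots, C_r$ form a $\Z$-basis of $\DD$, and $\deg C_1 = 1$. Each cusp in $C_c$ has width $w_c$. The divisor $W = \sum_c w_c C_c$ has degree
\begin{equation*}
\mu = \frac{N^2}{2} \prod_{p \mid N} (1-p^{-2}).
\end{equation*}
\end{lemma}

\begin{proof}
The cosets $\Gamma_1(N)\gamma$ are classified by their bottom rows, which are the $2\mu$ elements of order $N$ in $(\Z/N\Z)^2$. The cusps are the classes of these rows under $(c,d) \sim \pm(c,d+jc)$, $j \in \Z$. So $[c,d]$ determines $\pm c$, and for fixed $c$ it depends only on the image of $d$ in $(\Z/\gcd(c,N)\Z)^\times$. In particular $\deg C_1=1$. As $(\Z/N\Z)^\times$ surjects onto this group, (T1) shows that the $C_c$ are the Galois orbits.

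The width of $[c,d]$ is the least $w \geqslant 1$ with $(c,d+wc) = \pm(c,d)$ in $(\Z/N\Z)^2$. The minus sign would give $2c=0$ and $4d=-2wc=0$, which is impossible for an element of order $N \geqslant 5$. Hence $w=w_c$. The widths of all the cusps add up to the number of pairs $\pm(c,d)$, which is $\mu$.
\end{proof}

For $x = (x_1,x_2) \in \Q^2 \setminus \Z^2$, put $z = q^{x_1} e^{2\pi i x_2}$. The Siegel function
\begin{equation} \label{eq S1}
g_x(\tau) = -e^{\pi i x_2(x_1-1)} q^{B_2(x_1)/2} (1-z) \prod_{n \geqslant 1} (1-q^n z)(1-q^n z^{-1})
\end{equation}
is holomorphic and nowhere zero on $\h$. By \cite[Chapter 2, \S 1]{KL81}, it satisfies
\begin{align}
g_{x+(m,n)} & = (-1)^{mn+m+n} e^{\pi i (n x_1 - m x_2)} g_x & & (m,n \in \Z), \label{eq S2} \\
g_x \circ \gamma & = \varepsilon(\gamma) g_{x\gamma} & & (\gamma \in \SL_2(\Z)), \label{eq S3}
\end{align}
where $\varepsilon$ is the character of the square of Dedekind's eta function. One has $\varepsilon^{12}=1$ and $\varepsilon\smat{1}{1}{0}{1} = e^{2\pi i/12}$.

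Put $h_a = g_{(0,a/N)}$ for $1 \leqslant a \leqslant r$, and $h^e = \prod_{a=1}^r h_a^{e_a}$ for $e \in \Z^r$. Define
\begin{gather*}
\Lambda = \Bigl\{ e \in \Z^r : \sum_{a=1}^r e_a \equiv 0 \bmod 12, \quad \sum_{a=1}^r a^2 e_a \equiv 0 \bmod N' \Bigr\}, \\
E_a = \sum_{c=0}^r \frac{w_c}{2} B_2(\{ac/N\}) \, C_c \in \DD \otimes \Q \qquad (0 \leqslant a \leqslant r).
\end{gather*}
Note that $12E_0 = W$.

\begin{lemma} \label{lem Siegel}
Let $e \in \Z^r$. The function $h^e$ is invariant under $\Gamma_1(N)$ if and only if $e \in \Lambda$. In that case it is meromorphic on $X_1(N)(\C)$, with divisor $\sum_{a=1}^r e_a E_a$.
\end{lemma}

\begin{proof}
Let $\gamma \in \Gamma_1(N)$ have bottom row $(Nm, 1+Nn)$. Then $(0,a/N)\gamma = (0,a/N) + (am,an)$. Since $a \equiv a^2 \bmod 2$, the rules \eqref{eq S2} and \eqref{eq S3} give
\begin{equation*}
h^e \circ \gamma = \varepsilon(\gamma)^{\sum e_a} \, \omega(\gamma)^{\sum a^2 e_a} \, h^e, \qquad \omega(\gamma) = (-1)^{mn+m+n} \exp(-\pi i m/N).
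\end{equation*}
Clearly $\omega(\gamma)^{2N}=1$. If $N$ is odd, then $\omega(\gamma)^N = (-1)^{(m+1)n} = 1$, because $Nm$ and $1+Nn$ are not both even. So $\omega(\gamma)^{N'}=1$ for every $N$, and $h^e$ is invariant when $e \in \Lambda$. Conversely, invariance under $\smat{1}{1}{0}{1}$ gives the first congruence. Invariance under $\smat{1}{0}{N}{1}$ then gives the second, as $-\exp(-\pi i/N)$ has order $2N/\gcd(N-1,2N) = N'$.

For any $\gamma \in \SL_2(\Z)$ with bottom row $(c,d)$, formulas \eqref{eq S1}--\eqref{eq S3} show that the expansion of $h_a \circ \gamma$ starts with a non-zero multiple of $q^{B_2(\{ac/N\})/2}$. Multiplying this exponent by the width of $[c,d]$ gives the divisor.
\end{proof}

Since $\Lambda \supset 12N'\Z^r$, the lemma shows that $E_1, \ldots, E_r$ have degree zero. They are linearly independent because $D_{2,N} \neq 0$. By Lemma~\ref{lem cusps} the group $\DD^0$ has rank $r$, so they form a basis of $\DD^0 \otimes \Q$.

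\begin{proposition}[Streng] \label{pro units}
The map $e \mapsto \sum_{a=1}^r e_a E_a$ is an isomorphism from $\Lambda$ onto $\PP$.
\end{proposition}

\begin{proof}
Only surjectivity remains to be proved. Write a given $D \in \PP$ as $\sum_{a=1}^r e_a E_a$ with $e \in \Q^r$. The coefficient of $C_0$ in $D$ is $\frac{1}{12}\sum e_a$, so $\sum e_a$ is an integer.

Since $D$ is defined over $\Q$ and Riemann--Roch spaces commute with extension of scalars, $D$ is the divisor of a function $u$ defined over $\Q$. Both $u$ and $1/u$ are regular on $Y_1(N)$. Let $f \in 1+t\Q[[t]]$ be the quotient of $u(-1/\tau)$ by its leading term. By (T2), there are least positive integers $A$ and $A'$ such that $Af$ and $A'/f$ lie in $\Z[[t]]$. By minimality, neither series vanishes modulo any prime $p$. As $\mathbf{F}_p[[t]]$ is a domain, neither does their product $AA'$. Hence $A=1$, that is, $f \in 1+t\Z[[t]]$.

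Choose $\ell \geqslant 1$ with $\ell e \in \Lambda$. By Lemma~\ref{lem Siegel}, the function $u^\ell/h^{\ell e}$ is constant. By \eqref{eq S3}, $h_a(-1/\tau)$ is a constant multiple of $g_{(a/N,0)}(\tau)$. So \eqref{eq S1} and the uniqueness of $\ell$th roots in $1+t\Q[[t]]$ give
\begin{equation*}
f \equiv \prod_{a=1}^r \bigl( (1-t^a)(1-t^{N-a}) \bigr)^{e_a} \pmod{t^N}.
\end{equation*}
Suppose that $e \notin \Z^r$, and let $b$ be the least index with $e_b \notin \Z$. Since $\sum e_a \in \Z$, we have $b<r$, and so $b < N-a$ for all $a \leqslant r$. The factors with $a<b$ are units of $\Z[[t]]$. Dividing $f$ by them leaves an element of $\Z[[t]]$ congruent to $1-e_b t^b$ modulo $t^{b+1}$, a contradiction.

Thus $e \in \Z^r$. The holomorphic function $u/h^e$ on $\h$ has constant $\ell$th power, so it is constant. Therefore $h^e$ is invariant under $\Gamma_1(N)$, and $e \in \Lambda$ by Lemma~\ref{lem Siegel}.
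\end{proof}

\section{The rational cuspidal class group of $X_1(N)$} \label{sec class}

\begin{proof}[Proof of Theorem \ref{main thm}]
The lattice $\Lambda$ is the kernel of the map $\Z^r \to \Z/12\Z \times \Z/N'\Z$ sending the $a$th basis vector to $(1,a^2)$. The image contains $(1,1)$ and $(0,3) = (1,4)-(1,1)$. It also contains $(0,5)$, which is zero if $N=5$ and equals $(1,9)-(1,4)$ if $N \geqslant 6$. The map is therefore onto, and $(\Z^r : \Lambda) = 12N'$.

We compute the index of $\Z W \oplus \PP$ in $\DD$ in two ways. By Lemma~\ref{lem cusps}, the degree maps $\DD$ onto $\Z$ and $W$ to $\mu$, so the index is $\mu \, (\DD^0 : \PP)$. On the other hand, by Proposition~\ref{pro units} and the equality $W=12E_0$, the group $\Z W \oplus \PP$ has index $12 \cdot 12N'$ in the lattice spanned by $E_0, \ldots, E_r$. Taking the determinant of the $E_a$ in the basis $(C_c)$, we obtain
\begin{equation*}
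\mu \, |\CC_1^\Q(N)| = 144 N' \, |D_{2,N}| \prod_{c=0}^r \frac{w_c}{2} = \frac{144 N'}{2^N} \prod_{c=0}^r w_c \cdot \prod_{\chi \in P_N^+} b_2(\chi).
\end{equation*}
The second equality uses Theorem~\ref{thm DkN} and $r+1+\lfloor (N-1)/2 \rfloor = N$.

A divisor $d$ of $N$ occurs $\varphi(d)/2$ times among $w_0, \ldots, w_r$ if $d \geqslant 3$, and once if $d \leqslant 2$. Hence
\begin{equation*}
\prod_{c=0}^r w_c = \gcd(2,N) \prod_{\substack{d \mid N \\ d \geqslant 3}} d^{\varphi(d)/2}.
\end{equation*}
By the definitions of $N'$ and $\mu$, we also have
\begin{equation*}
\frac{144 N'}{2^N \mu} = \frac{9 \gcd(2,N)}{2^{N-5} N} \prod_{p \mid N} \frac{p^2}{p^2-1}.
\end{equation*}
Substituting these two values proves the theorem.
\end{proof}

\end{document}
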